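\documentclass[letterpaper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}

\def\Br{{\rm Br}}
\def\Pic{{\rm Pic}}
\def\Alb{{\rm Alb}}
\def\Nm{{\rm Nm}}
\def\cl{{\rm cl}}
\def\inv{{\rm inv}}
\def\Spec{{\rm Spec\,}}
\def\P{{\mathbb P}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\C{{\mathbb C}}
\def\O{{\cal O}}
\def\ov{\overline}

\title{Kummer varieties control zero-cycles of degree one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\baselineskip=15pt
\maketitle

\begin{abstract}
Over fields of cohomological dimension one, we reduce the existence of zero-cycles of degree one on $K3$ surfaces, and on all varieties with trivial Albanese torsor, to the case of Kummer varieties. We apply this to the Brauer-Manin obstruction.
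\end{abstract}

\section{Introduction}

Call a variety \emph{nice} if it is smooth, projective and geometrically integral, and let $X$ be a nice variety over a number field $k$. This note is about the following conjecture, which goes back to Colliot-Th\'el\`ene, Sansuc, Kato and Saito (see \cite{CT95} and \cite[\textsection 1]{HW}).

\medskip
CONJECTURE $(E_1)$

Suppose that some family $\{z_v\}$ of zero-cycles of degree one on the varieties $X_{k_v}$ is orthogonal to $\Br(X)$. Then $X$ has a zero-cycle of degree one.
\medskip

The known cases all rest on special geometry. The conjecture holds for curves whose Jacobian has finite Tate-Shafarevich group, and for many fibrations with rationally connected fibres \cite{HW}. Liang \cite{Lia} deduced it for rationally connected varieties from a hypothesis on the rational points of $X$ itself. Ieronymou \cite{Ier} did the same for $K3$ surfaces, and Balestrieri and Newton \cite{BN} for Kummer varieties. Such a hypothesis is out of reach for a general $K3$ surface, and it is not expected to hold for varieties of general type.

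Kummer varieties are more accessible, because their points come from twists of a single torsor under an abelian variety. Assuming finiteness of Tate-Shafarevich groups, the Hasse principle is known for many of them \cite{SSD}, \cite{HS}. The same method has recently produced zero-cycles of degree one on certain quotients of products of hyperelliptic curves \cite{CTSS}.

We show that Kummer varieties govern the problem for all other varieties, at least once local conditions are removed. Over finite fields there is a comparable reduction, of the integral Tate conjecture for one-cycles to the Tate conjecture for surfaces, due to Schoen \cite{Sch} (see also \cite{ScS}). We do not know of an earlier one in characteristic zero.

Let $\ell$ be a prime. A \emph{Kummer variety of order $\ell$} is a nice variety birational to $P/G$, where $P$ is a torsor under an abelian variety and $G=\Z/\ell$ acts on $P$ with finitely many fixed points. For $\ell=2$ these are the usual Kummer varieties attached to $2$-coverings.

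\begin{theo}\label{main}
Let $K$ be a field of characteristic zero and of cohomological dimension at most one. The following statements, in which $K'$ ranges over the finite extensions of $K$, are equivalent.
\begin{enumerate}
\item[\rm(i)] Every Kummer variety over $K'$ has a zero-cycle of degree one.
\item[\rm(ii)] Every nice variety $X$ over $K'$ with $H^1(X,\O_X)=0$ has a zero-cycle of degree one.
\item[\rm(iii)] For every nice variety $X$ over $K'$ and every $d\in\Z$, each $K'$-point of the Albanese torsor $\Alb^d_X$ is the image of a zero-cycle of degree $d$ on $X$.
\end{enumerate}
\end{theo}

Statement (ii) covers all $K3$ surfaces, and all smooth complete intersections of dimension at least two, whatever their degrees.

Call an algebraic extension $K$ of $\Q$ \emph{locally closed} if all decomposition groups in its absolute Galois group are trivial. An example is the maximal solvable extension of $\Q$.

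\begin{theo}\label{arith}
Suppose that $(E_1)$ holds for Kummer varieties over number fields. Let $K$ be locally closed, let $X$ be any nice variety over $K$ and let $d\in\Z$. Then $X$ has a zero-cycle of degree $d$ if and only if $\Alb^d_X(K)\neq\emptyset$. In particular every $K3$ surface over $K$ has a zero-cycle of degree one.
\end{theo}

There is also an unconditional consequence over any base field. Call a field extension a \emph{Kummer tower} if it is obtained in finitely many steps, each of which adjoins the function field of a Weil restriction of a Kummer variety or of a Severi-Brauer variety.

\begin{cor}\label{tower}
Let $X$ be a nice variety over a field $k$ of characteristic zero, with $\Alb^1_X(k)\neq\emptyset$. Then $X$ has a zero-cycle of degree one over some Kummer tower over $k$.
\end{cor}

{\it Remarks}
\begin{enumerate}
\item These results fall short of proving $(E_1)$ for $K3$ surfaces over number fields. Theorem \ref{arith} is conditional, and its conclusion concerns infinite algebraic extensions. To remain over a number field one would have to control local solubility and the Brauer-Manin obstruction on each auxiliary variety in the proof, and we have not done this.

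\item The proof treats each prime separately: Kummer varieties of order $\ell$ give zero-cycles of degree prime to $\ell$. A $K3$ surface has a zero-cycle of degree $24$, so for it only $\ell=2,3$ matter. For $\ell=2$ the hypothesis of Theorem \ref{arith} follows from the corresponding hypothesis on rational points, by \cite{BN}.

\item One cannot replace Kummer varieties by rationally connected varieties in (i). The latter have points over all finite extensions of $\C(t)$ \cite{GHS}. On the other hand, every zero-cycle on the $K3$ surface $x_0^4+tx_1^4+t^2x_2^4+t^3x_3^4=0$ over $\C(t)$ has even degree, as one sees from the $t$-adic valuation.
\end{enumerate}

We now outline the argument. The essential case is that of a simply connected surface with a closed point of degree $r$, and we look for a zero-cycle of degree $r/\ell$. The $\ell$-th roots of this point on the curves through it form a geometrically integral variety. In that variety we choose a curve $B$ with an action of a cyclic group. The roots give a complete intersection curve in the product of the surface with $B$. This curve carries a divisor class of the required degree, which is rational only modulo a Prym variety of $B$. We then remove the Prym variety one isogeny at a time, by twisting $B$ and moving the complete intersection. The idea of using a point of a Kummer variety to twist two objects simultaneously is taken from \cite{SSD}, \cite{HS} and \cite{CTSS}.

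Notation is fixed in \textsection 2, the auxiliary results are in \textsection 3, and the proofs are completed in \textsection 4.

\section{Notation and conventions}

Unless they are residue fields of places, all fields have characteristic zero. For a field $F$ we write $\ov F$ for an algebraic closure and $\Gamma_F$ for the absolute Galois group. A variety is a geometrically integral quasi-projective scheme over a field, and $\ov X$ denotes $X\times_F\ov F$. Geometric statements are checked over $\C$ when convenient.

We write $\Pic_D$ for the Picard scheme of a projective curve $D$. For a finite morphism of nice curves, $\Nm$ is the norm map on Picard schemes. For a nice variety $X$, the torsor $\Alb^d_X$ under the Albanese variety receives the zero-cycles of degree $d$.

Fix a prime $\ell$. We call a field $F$ \emph{special} if $\Gamma_F$ is a pro-$\ell$ group of cohomological dimension at most one. A special field contains the $\ell$-th roots of unity, and its finite extensions are special.

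The letter $G$ denotes a cyclic group of $\ell$-power order, with generator $\sigma$. If $G$ acts on an $F$-variety $W$ and $\chi\in H^1(F,G)$, then $W^\chi$ is the twist of $W$ by $\chi$. Since $G$ is commutative it also acts on $W^\chi$, and $(W^\chi)^\psi=W^{\chi+\psi}$. A \emph{fixed point} is a point of $W(\ov F)$ fixed by $G$. A variety has a fixed point if and only if its twists do.

An action of $G$ on a torsor $P$ under an abelian variety $A$ induces an action on $A$ by group automorphisms. We call $(P,G)$ a \emph{Kummer datum} if $1-\sigma$ is an isogeny of $A$. This is equivalent to the set of fixed points of $P$ being finite and non-empty. A product of two Kummer data with the same group is a Kummer datum. We shall use the following condition on $F$.

\medskip
$(K_\ell)$ \quad Every Kummer variety of order $\ell$ over $F$ has an $F$-point.
\medskip

Let $D$ be a nice curve with a faithful action of $G$ and a fixed point. Then $D\to D/G$ is totally ramified at that point, so it is surjective on first homology. Hence
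$$
A_D=\ker\big(\Nm:\Pic^0_D\to\Pic^0_{D/G}\big)
$$
is connected. The endomorphism $1-\sigma$ of $A_D$ is an isogeny. For $q\in(D/G)(F)$ we put $P_D=\Nm^{-1}([q])\subset\Pic^1_D$. This is a torsor under $A_D$, and $(P_D,G)$ is a Kummer datum.

\section{Preparatory results}

We first collect some standard facts.

\begin{lem}\label{special}
Let $F$ be a special field.
\begin{enumerate}
\item[\rm(a)] Let $W$ be a smooth variety. If a smooth compactification of $W$ has a zero-cycle of degree prime to $\ell$, then $W(F)$ is Zariski dense. This applies if $W(F((t)))\neq\emptyset$.
\item[\rm(b)] If $C$ is a nice curve, every $F$-point of $\Pic_C$ is the class of a divisor.
\item[\rm(c)] $H^1(F,T)=0$ for every connected commutative linear group $T$.
\item[\rm(d)] For an abelian variety $A$, the group $H^1(F,A)$ is $\ell$-divisible and of $\ell$-power torsion. For a subgroup $G'\subset G$, the map $H^1(F,G)\to H^1(F,G/G')$ is surjective.
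\end{enumerate}
\end{lem}

\begin{proof}
For (a), move the zero-cycle into a given dense open subset. One of its points has degree prime to $\ell$, and so has degree one. An $F((t))$-point specialises to an $F$-point of the compactification. Parts (b) and (c) hold because $F$ and its finite extensions have trivial Brauer group \cite[II.3, III.2]{Ser}. Part (d) holds because $\Gamma_F$ is pro-$\ell$ and $H^2(F,M)=0$ for all finite modules $M$.
\end{proof}

\begin{lem}\label{twist}
Let $F$ be a special field satisfying $(K_\ell)$, and let $(P,G)$ be a Kummer datum. Then $P^\chi(F)\neq\emptyset$ for some $\chi\in H^1(F,G)$.
\end{lem}

\begin{proof}
Let $A$ be the underlying abelian variety. We may assume $A\neq0$, so that $G\neq1$. If $G$ has order $\ell$, it acts freely on a dense open subset $U\subset P$. By $(K_\ell)$ and Lemma \ref{special}(a) the variety $U/G$ has an $F$-point, and this point lifts to a twist of $U$.

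In general we argue by induction on the order of $G$. Put $G'=\langle\sigma^\ell\rangle$ and $A'=(1-\sigma^\ell)A$. The group $G'$ acts on $P/A'$ by translations and has a fixed point, so it acts trivially. Thus $(P/A',G/G')$ is a Kummer datum. By the first case and Lemma \ref{special}(d), after twisting $P$ we may assume that $P/A'$ has an $F$-point. The fibre of $P$ over this point is a $G'$-stable torsor under $A'$. As $\sigma^\ell$ has finite order, $1-\sigma^\ell$ is an isogeny of $A'$. We apply the induction hypothesis to this fibre.
\end{proof}

\begin{lem}\label{curve}
Let $F$ be a special field. Let $W$ be a smooth variety with an action of $G$, an $F$-point and a fixed point. Then there is a nice curve $D$ with a faithful action of $G$, an $F$-point, a fixed point, and an equivariant rational map to $W$.
\end{lem}

\begin{proof}
Let $m$ be the order of $G$, and let $\zeta\in\ov F$ be a primitive $m$-th root of unity. Replace $W$ by its product with two copies of the regular representation of $G$. Then the action is generically free and $\dim W\geq2$. At a fixed point there are local parameters $x_1,\dots,x_n$ with $\sigma(x_i)=\zeta^{a_i}x_i$, where $1\leq a_i\leq m$ and $a_1=1$.

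Consider the monomial valuation of $\ov F(W)$ in which $x_i$ has weight $a_i$. It is divisorial and $G$-invariant. Its residue field is generated by the classes of the invariant functions $x_i/x_1^{a_i}$, so its inertia group is $G$. By resolution of singularities, $F(W)^G$ therefore has a nice model $Q$ such that the extension $\ov F(W)/\ov F(Q)$ is totally ramified along some prime divisor $R$ of $\ov Q$.

By Lemma \ref{special}(a) we can choose $w\in W(F)$ in an open subset where $W\dashrightarrow Q$ is a $G$-torsor. Let $q$ be its image. A general complete intersection curve of high degree through $q$ is nice. It meets $R$ transversally at a point lying on no other component of the branch divisor. The normalised pull-back $D$ of the cover to this curve is totally ramified at that point. Hence $D$ is geometrically connected and has a fixed point. It also contains $w$.
\end{proof}

The next proposition is the main use of $(K_\ell)$.

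\begin{prop}\label{descent}
Let $F$ be a special field satisfying $(K_\ell)$. Let $G$ act on an abelian variety $A$ by group automorphisms, with $1-\sigma$ an isogeny. Let $Z$ be a smooth variety with a free action of $A$ and an action of $G$, such that $\sigma(z+a)=\sigma(z)+\sigma(a)$. Suppose that $Z$ has a fixed point, and that there is an $A$-equivariant morphism to $Z$ from some torsor under $A$. Then $Z^\chi(F)\neq\emptyset$ for some $\chi\in H^1(F,G)$.
\end{prop}

\begin{proof}
Put $A_j=\ker(1-\sigma)^j$ and $Z_j=Z/A_j$. Each $Z_j$ is a smooth variety with an action of $G$ and a fixed point.

By Lemma \ref{special}(d), the given torsor contains a torsor under $A[\ell^n]$ for some $n$. Since $G$ is an $\ell$-group, $1-\sigma$ is nilpotent on $A[\ell^n]$. So $A[\ell^n]\subset A_j$ for large $j$, and then $Z_j(F)\neq\emptyset$. As $Z_0=Z$, it suffices to show that if a twist of $Z_j$ has an $F$-point then so does a twist of $Z_{j-1}$. After twisting $A$ and $Z$ we may assume that $Z_j$ itself has an $F$-point.

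Put $A'=A/A_{j-1}$ and $M=A_j/A_{j-1}$. The morphism $Z_{j-1}\to Z_j$ is an $M$-torsor. Let $T$ be its fibre over the $F$-point, and put
$$
W=(Z_{j-1}\times T)/M,\qquad P=(A'\times T)/M,
$$
with $M$ acting diagonally. The group $G$ acts trivially on $M$, so it acts on $W$ and on $P$ through the first factors. The pair $(P,G)$ is a Kummer datum. The diagonal of $T\times T$ defines an $F$-point of $W$. Moreover $W$ has a fixed point, because $\ov W$ is equivariantly isomorphic to $\ov Z_{j-1}$. Finally, there is a $G$-equivariant morphism
$$
W\times P\to Z_{j-1},\qquad([z,t],[a,t])\mapsto z-a.
$$

Take $D\dashrightarrow W$ as in Lemma \ref{curve}, and apply Lemma \ref{twist} to $P_D\times P$. We obtain $\chi$ such that both $P_D^\chi$ and $P^\chi$ have $F$-points. As $P_D^\chi\subset\Pic^1_{D^\chi}$, parts (a) and (b) of Lemma \ref{special} show that $D^\chi(F)$ is dense. Thus $W^\chi(F)\neq\emptyset$, and the morphism above gives an $F$-point of $Z_{j-1}^\chi$.
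\end{proof}

We also need an irreducibility statement. Let $X$ be a nice surface and let $r$ be a positive multiple of $\ell$. Let $H$ be the $(r+1)$-st power of a very ample line bundle on $X$. Any $r$ distinct geometric points impose independent conditions on $|H|$. On their blow-up, with exceptional divisor $E$, the line bundle $H(-E)$ is very ample. For a tuple $x=(x_1,\dots,x_r)$ of distinct points, let $R_x$ be the smooth scheme of pairs $(C,u)$ such that
\begin{itemize}
\item $C\in|H|$ is smooth and contains all the $x_i$;
\item $u\in\Pic_C$ and $\ell u=[x_1+\dots+x_r]$.
\end{itemize}

\begin{lem}\label{roots}
If $H^1(\ov X,\Z/\ell)=0$, then $R_x$ is irreducible for all $x$ in a dense open subset of $\ov X^r$.
\end{lem}

\begin{proof}
We work over $\C$. Let $S\subset X^r$ be the complement of the diagonals. These have codimension two, so $\pi_1(S)=\pi_1(X)^r$. Let $V$ be the variety of pairs $(C,x)$ with $x\in S$ and $C\in|H|$ smooth through the $x_i$. The projection $V\to S$ is smooth and surjective, and its fibres $V_x$ are open subsets of projective spaces. For a smooth surjection of smooth complex varieties with connected fibres, the sequence of fundamental groups is exact at a general fibre \cite[Lemma 1.5]{Nor}. So for general $x$ the sequence
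$$
\pi_1(V_x)\to\pi_1(V)\to\pi_1(S)
$$
is exact.

The schemes $R_x$ are the restrictions to the $V_x$ of one finite \'etale cover of $V$. Its fibre over $(C,x)$ is a torsor under $\Pic_C[\ell]=H_1(C,\Z/\ell)$. Keep $C,x_2,\dots,x_r$ fixed, and move $x_1$ along a loop $\gamma$ in $C\setminus\{x_2,\dots,x_r\}$. The Abel-Jacobi image of $\sum x_i$ then describes a loop of class $[\gamma]\in H_1(C,\Z)$. Hence the monodromy on the torsor is translation by $[\gamma]$ modulo $\ell$.

By the Lefschetz theorem $\pi_1(C)\to\pi_1(X)$ is surjective. As $H_1(X,\Z/\ell)=0$, its kernel surjects onto $H_1(C,\Z/\ell)$. So every translation arises from a loop that is trivial in $\pi_1(S)$, and therefore from $\pi_1(V_x)$. Thus $R_x$ is connected.
\end{proof}

The last lemma is needed only for Theorem \ref{arith}.

\begin{lem}\label{noBM}
Let $K$ be locally closed, and let $W$ be a nice variety over a number field $k\subset K$, with $\ov W$ simply connected. Then there is a number field $L$ with $k\subset L\subset K$ such that $W_L$ has a family of local zero-cycles of degree one orthogonal to $\Br(W_L)$.
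\end{lem}

\begin{proof}
All finite extensions of $K$ have trivial Brauer group, so $K$ has cohomological dimension at most one. Let $n=\dim W$, and let $z_0$ be a closed point of $W$, of degree $N$. By Poincar\'e duality $H^{2n-1}(\ov W,\Z/N)=0$. The Hochschild-Serre spectral sequence then shows that the degree identifies $H^{2n}(W_K,\Z/N(n))$ with $\Z/N$. So the class of $z_0$ vanishes in this group.

After enlarging $k$ inside $K$, we can therefore find a finite set of places $S$, containing those above $N$ and $\infty$, and a smooth projective model $\mathcal W$ over $\O_S$, such that $\cl(z_0)=0$ in $H^{2n}(\mathcal W,\Z/N(n))$. Put $\Lambda=\varprojlim\Z/N^i$. The cohomology of $\mathcal W$ with coefficients in $\Z/N^i(n)$ is finite, so the long exact sequences pass to the limit. Hence $\cl(z_0)=Nc$ for some $c\in H^{2n}(\mathcal W,\Lambda(n))$, which has degree one.

The group of classes of degree zero in $CH_0(\ov W)$ is divisible. So $z_0=Nz$ in $CH_0(W_{k'})$ for some finite Galois extension $k'/k$ and some $z$. The class $c-\cl(z)$ is killed by $N$, so it is the boundary of a class of degree $2n-1$ with coefficients in $\Z/N(n)$. The latter class vanishes on $\ov W$. After enlarging $k'$ we thus have $c=\cl(z)$ in $H^{2n}(W_{k'},\Z/N^i(n))$ for all $i$.

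The set of places of $K$ above $S$ is compact, and all of them split completely in $k'K$. Hence there is a number field $L$, with $k\subset L\subset K$, such that $k'$ embeds over $k$ into $L_w$ for every place $w$ above $S$. At these places put $z_w=z$.

Let $w$ be any other place of $L$. By the Lang-Weil estimates and Hensel's lemma, $W_{L_w}$ has a zero-cycle of degree one. The special fibre is geometrically simply connected, so its Chow group of zero-cycles is $\Z$ \cite[Thm.~1]{KS}. Specialisation is an isomorphism on $CH_0/N$ \cite[Cor.~0.10]{SS}. So $z_0=Nz_w$ for some $z_w\in CH_0(W_{L_w})$. Both $c$ and $\cl(z_w)$ come from $H^{2n}(\mathcal W_{\O_w},\Z/N^i(n))$. By proper base change the degree identifies this group with $\Z/N^i$, so they agree.

At every place $w$ we now have $Nz_w=z_0$, and $\cl(z_w)=c$ modulo all powers of $N$. Let $\beta\in\Br(W_L)$. If $\beta$ has order prime to $N$, then $\sum_w\inv_w\langle\beta,z_w\rangle=0$, because $N$ times this sum is zero. If $N^i\beta=0$, lift $\beta$ to $H^2(W_L,\mu_{N^i})$. The trace of the cup product of this lift with $c$ is an element of $\Br(L)$ whose localisations are the $\langle\beta,z_w\rangle$. So the sum vanishes by the reciprocity law.
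\end{proof}

\section{Proofs of the main results}

We begin with the essential case.

\begin{prop}\label{surface}
Let $F$ be a special field satisfying $(K_\ell)$, and let $X$ be a nice surface over $F$ with $H^1(\ov X,\Z/\ell)=0$. Then $X(F)\neq\emptyset$.
\end{prop}

\begin{proof}
Let $r$ be the least degree of a closed point of $X$. It is a power of $\ell$, and it divides the degree of every zero-cycle. We assume $r>1$ and construct a zero-cycle of degree congruent to $r/\ell$ modulo $r$, which is a contradiction.

\medskip
{\it Step 1: a variety of roots.} Let $F'$ be the residue field of a point of degree $r$. The Weil restriction of $X_{F'}$ is a form of $X^r$, and its $F$-points are dense by Lemma \ref{special}(a). So there is a closed point $x$ of degree $r$ whose tuple of geometric points satisfies the conclusion of Lemma \ref{roots}.

Let $\Sigma$ be the blow-up of $X$ at $x$, let $E$ be the exceptional divisor, and put $L=H(-E)$. We identify the smooth curves in $|H|$ through $x$ with their strict transforms in $|L|$, and we write $g$ for their genus. For a large integer $a$ put
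$$
M=L^{\ell a}(E),\qquad e=r/\ell+a(L\cdot L).
$$
We take $a$ so large that $M$ is very ample, $H^1(\Sigma,M\otimes L^{-1})=0$ and $e>2g$. The number $(L\cdot L)$ is the degree of a zero-cycle on $X$, so $e\equiv r/\ell\pmod r$.

Let $Y$ be the $F$-scheme of pairs $(C,\Delta)$, where $C\in|H|$ is smooth and contains $x$, and $\Delta$ is an effective divisor of degree $e$ on $C$ with $\O_C(\ell\Delta)\cong M|_C$. The map $(C,\Delta)\mapsto(C,\O_C(\Delta)\otimes L^{-a})$ is a smooth morphism $\ov Y\to R_x$ whose fibres are projective spaces. Hence $Y$ is a smooth variety.

\medskip
{\it Step 2: a curve with a group action.} By Bertini's theorem there is a nice curve $C_1$ with a rational map to $Y$. Let $z$ be a divisor on $C_1$ whose degree $m$ is a power of $\ell$. Let $G=\Z/m$ act on $m$-fold products by cyclic permutation. Then
$$
\Big\{(p_1,\dots,p_m)\in(\Pic^1_{C_1})^m:\ \sum p_i=[z]\Big\}
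$$
is a Kummer datum. By Lemma \ref{twist}, its twist by some $\chi_0$ has an $F$-point.

The twist of an $m$-fold product by $\chi_0$ is the Weil restriction from the \'etale algebra $F_0$ defined by $\chi_0$. So $\Pic^1_{C_1}(F_0)\neq\emptyset$. Applying Lemma \ref{special} to the factors of $F_0$, we get $Y(F_0)\neq\emptyset$. In other words $(Y^m)^{\chi_0}$ has an $F$-point. It also has fixed points, on the diagonal.

Apply Lemma \ref{curve} to $(Y^m)^{\chi_0}$, twist the resulting curve by $-\chi_0$, and project to the first factor. This gives a nice curve $B$ with
\begin{itemize}
\item a faithful action of $G$ having a fixed point;
\item an $F$-point on $B/G$;
\item a rational map $B\dashrightarrow Y$.
\end{itemize}
Put $A=A_B$. By Lemma \ref{special}(d) there are a torsor $P$ under $A$ and a morphism $\lambda:P\to P_B\subset\Pic^1_B$ such that $\lambda(p+\alpha)=\lambda(p)+\ell\alpha$ for $\alpha\in A$. For any projective curve with a morphism to $B$, the group $A$ acts on its Picard scheme by pull-back and translation.

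\medskip
{\it Step 3: a cyclic cover of $B$.} Choose $h_0\in F(B)^*$ with a simple zero, and let $B_0\to B$ be the cover $y^\ell=h_0$. Let $Q$ be the scheme of $A$-equivariant morphisms $\varphi:P\to\Pic^1_{B_0}$ with $\Nm\circ\varphi=\lambda$. Over $\ov F$, such a morphism is determined by its value at one point $p$. This value can be any point of $\Nm^{-1}(\lambda(p))$, since pull-back followed by $\Nm$ is multiplication by $\ell$. So $Q$ is a torsor under the abelian variety $\ker(\Nm:\Pic^0_{B_0}\to\Pic^0_B)$.

The covering group $\Z/\ell$ of $B_0\to B$ acts on $Q$ and makes it a Kummer datum. The twists of $Q$ are the corresponding schemes for the covers $y^\ell=ch_0$ with $c\in F^*$. By Lemma \ref{twist} there is $h=ch_0$ such that the nice curve $B':y^\ell=h$ admits an $A$-equivariant morphism
$$
\varphi:P\to\Pic^1_{B'}.
$$

\medskip
{\it Step 4: a special complete intersection.} The rational map $B\dashrightarrow Y$ gives a pair $(C,\Delta)$ over $F(B)$. As $e>2g$, the line bundle $\O_C(\Delta)$ has sections $s_0,s_1$ with no common zero. Let $f_1\in H^0(\Sigma,L)\otimes F(B)$ be an equation of $C$. By the choice of $a$, some $f_2\in H^0(\Sigma,M)\otimes F(B)$ restricts to $s_0^\ell-hs_1^\ell$ on $C$. The scheme $f_1=f_2=0$ is the inverse image of the closed point $y^\ell=h$ under $s_0/s_1:C\to\P^1$. It is therefore finite of degree $e$ over $\Spec F(B')$.

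Up to factors in $F(B)^*$, the sections $f_1$ and $f_2$ extend to sections of $L\boxtimes N_1$ and $M\boxtimes N_2$ on $\Sigma\times B$ which do not vanish identically on any fibre over $B$. Here $N_1,N_2$ are line bundles on $B$. Let $N$ be the pull-back of a very ample line bundle $N_0$ on $B/G$, of degree so large that $N$ and both $N\otimes N_i^{-1}$ are very ample. Multiply the $f_i$ by sections of the $N\otimes N_i^{-1}$ having disjoint zeros. We obtain members of $|L\boxtimes N|$ and $|M\boxtimes N|$ with no common component. Let $D$ be their intersection. This curve may be reducible and non-reduced.

We claim that there is an $A$-equivariant morphism $P\to\Pic_D$ whose image consists of classes of total degree $e$. Let $D_i$ be the normalisations of the reduced components of $D$, and let $m_i$ be their multiplicities. If $D_i$ dominates $B$, then it maps to $B'$ over $B$, with some degree $e_i$, and $\sum m_ie_i=e$. For such $D_i$, compose $\varphi$ with pull-back to get an equivariant morphism $P\to\Pic_{D_i}$. On the Picard schemes of the other $D_i$ the group $A$ acts trivially, and there we take the constant morphism to the origin.

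The homomorphism $\Pic_D\to\prod\Pic_{D_i}$ is surjective, and its kernel is a connected linear group \cite[\textsection 9.2]{BLR}. The equivariant lifts of our morphism form a torsor under this kernel. So a lift exists over $F$ by Lemma \ref{special}(c). Its total degree is $\sum m_ie_i=e$, which proves the claim.

\medskip
{\it Step 5: smoothing.} Let $S\subset|L\boxtimes N|\times|M\boxtimes N|$ be the open set of pairs with no common component, and let $\mathcal D\to S$ be the flat family of their intersections. By the Koszul complex and Kodaira vanishing, the only global functions on a fibre are the constants. Hence $\Pic_{\mathcal D/S}$ is an algebraic space, smooth over $S$ \cite[8.3/1, 8.4/2]{BLR}. Let $S^\circ\subset S$ be the dense open subset where the fibres are smooth. Let $Z$ be the part of $\Pic_{\mathcal D/S}$ of degree $e$ over $S^\circ$. It is a smooth variety.

Let $\mathcal H\to S$ be the space of $A$-equivariant morphisms from $P$ to the fibres of $\Pic_{\mathcal D/S}$. It becomes isomorphic to $\Pic_{\mathcal D/S}$ over a finite extension of $F$, so it is smooth over $S$. Its part $\mathcal H^\circ$ of degree $e$ over $S^\circ$ is a form of $Z$.

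Step 4 gives an $F$-point of $\mathcal H$. Choose an $F[[t]]$-point of $S$ through its image, with generic point in $S^\circ$. By smoothness it lifts to $\mathcal H$. The total degree is constant in flat families, so $\mathcal H^\circ(F((t)))\neq\emptyset$. By Lemma \ref{special}(a) we have $\mathcal H^\circ(F)\neq\emptyset$. Thus there is an $A$-equivariant morphism $P\to Z$.

\medskip
{\it Step 6: conclusion.} We check the remaining hypotheses of Proposition \ref{descent}. The group $G$ acts on $\Sigma\times B$ through the second factor, and $N$ comes from $B/G$. So $G$ acts on $Z$, compatibly with the action of $A$. By the Lefschetz theorem, the first homology of a smooth fibre of $\mathcal D$ surjects onto that of $B$. So $A$ embeds in the Jacobian of that fibre, and $A$ acts freely on $Z$.

To find a fixed point, take a general intersection of members of $|L\boxtimes N_0|$ and $|M\boxtimes N_0|$ in $\Sigma\times(B/G)$. It is smooth, and \'etale over the branch points of $B\to B/G$. Its inverse image in $\Sigma\times B$ is therefore a smooth $G$-stable fibre of $\mathcal D$. Any point $b$ of this fibre above a fixed point of $B$ is fixed, and $e[b]$ is a fixed point of $Z$.

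Proposition \ref{descent} now gives $\chi$ with $Z^\chi(F)\neq\emptyset$. An $F$-point of $Z^\chi$ consists of a nice curve in $\Sigma\times B^\chi$ and an $F$-point of degree $e$ on its Picard scheme. By Lemma \ref{special}(b) the curve has a divisor of degree $e$. The image of this divisor in $X$ is a zero-cycle of degree $e\equiv r/\ell\pmod r$.
\end{proof}

{\it Proof of Theorem \ref{main}: } Clearly (iii) implies (ii). A Kummer variety has no non-zero regular $1$-form, so (ii) implies (i).

Assume (i), and let $X$ be as in (ii). It suffices to find, for each prime $\ell$, a zero-cycle of degree prime to $\ell$ on $X_F$, where $F$ is the fixed field of a Sylow $\ell$-subgroup of $\Gamma_{K'}$. The field $F$ is special. Every Kummer variety over $F$ is defined over a finite extension of $K'$, so $F$ satisfies $(K_\ell)$ by (i) and Lemma \ref{special}(a).

Replace $X_F$ by a smooth complete intersection surface in $X_F\times\P^2$. By the Lefschetz theorem this does not change the geometric fundamental group, whose abelianisation is finite. The Hilbert scheme $\mathcal X$ of $\ell+1$ points on this surface is nice, and its geometric fundamental group is that abelianisation \cite[\textsection 6]{Bea}. The group $\Gamma_F$ is projective, so $\pi_1(\mathcal X)\to\Gamma_F$ has a section. The image of a section is an open subgroup. It defines a finite \'etale cover of $\mathcal X$ which is nice and geometrically simply connected.

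By Proposition \ref{surface}, a smooth complete intersection surface in this cover has an $F$-point. Hence $\mathcal X(F)\neq\emptyset$, and $X_F$ has a zero-cycle of degree $\ell+1$. This proves (ii).

Now assume (ii), and let $\alpha\in\Alb^d_X(K')$. As before we may assume that $X$ is a surface, since the Albanese torsors do not change. Choose a Lefschetz pencil on $X$, and let $\mathcal C\to U\subset\P^1$ be the family of its smooth members. Let $V$ be the fibre of $\Pic^d_{\mathcal C/U}\to\Alb^d_X$ over $\alpha$.

The first homology of a member surjects onto that of $X$, so $V\to U$ is a torsor under an abelian scheme. In particular $V$ is a smooth variety. The rational first homology of a fibre of $V\to U$ is the space of vanishing cycles. By the hard Lefschetz theorem this space has no non-zero monodromy coinvariants. So every morphism from $\ov V$ to an abelian variety is constant on the fibres, and hence constant, as $U$ is rational. Thus a nice model of $V$ has $H^1(\O)=0$.

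By (ii) and the moving lemma, $V$ has a zero-cycle $\sum n_iv_i$ of degree one. Since $\Br(K'(v_i))=0$, each $v_i$ is represented by a divisor on a curve in $X_{K'(v_i)}$. This gives a zero-cycle $z_i$ of degree $d$ with image $\alpha$. The zero-cycle $\sum n_iN_{K'(v_i)/K'}(z_i)$ on $X$ has degree $d$ and image $\alpha$, which proves (iii).
\qed

\medskip
{\it Proof of Theorem \ref{arith}: } We first note that Kummer varieties are geometrically simply connected. Over $\C$, the quotient $P/G$ is the quotient of the universal cover of $P$ by the group generated by the lifts of $\sigma$. Each lift has a fixed point, because $1-\sigma$ is invertible on the tangent space. So $P/G$ is simply connected \cite{Arm}. Resolving quotient singularities does not change the fundamental group \cite[Thm.~7.8]{Kol}.

The field $K$ has cohomological dimension at most one, and each finite extension $K'$ of $K$ is locally closed. A Kummer variety over $K'$ comes from a Kummer variety $W$ over a number field contained in $K'$. By Lemma \ref{noBM} and $(E_1)$, the variety $W$ has a zero-cycle of degree one over a number field contained in $K'$. So statement (i) of Theorem \ref{main} holds, and the result follows from (iii).
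\qed

\medskip
{\it Proof of Corollary \ref{tower}: } Put $K_0=k$. Given $K_i$, consider the Weil restrictions to $K_i$ of all Kummer varieties and all Severi-Brauer varieties over finite extensions of $K_i$, up to isomorphism. They are geometrically integral. Let $K_{i+1}$ be the direct limit of the function fields of their finite products, and put $K=\bigcup K_i$.

A Kummer or Severi-Brauer variety over a finite extension of $K$ is defined over a finite extension of some $K_i$, so it has a rational point. Hence $K$ has cohomological dimension at most one and satisfies statement (i) of Theorem \ref{main}. By (iii), $X_K$ has a zero-cycle of degree one. Every finite subset of $K$ lies in a Kummer tower over $k$, so this zero-cycle is defined over such a tower.
\qed

\end{document}
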